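# Truncated Tensor Network Contractions That Realize Deep Neural Network States and Maximal Entanglement on the Physical Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** A tensor network function defines a wavefunction amplitude through a fixed truncated contraction. We prove that the truncation is by itself a universal nonlinearity: each singular value decomposition in a boundary sweep can evaluate a whole layer of a neural network. Network states whose depth is less than the number of lattice columns $L$ are therefore functions of an ordinary square-lattice tensor network. It has one tensor per spin, bond dimension $D$ quadratic in the network width, and truncation dimension $\chi=1$. The representation is exact for binary circuits. For real weights and rational activations it reaches any relative accuracy at fixed $D$. We also determine, within a factor of 12, the largest entanglement that a $b$-bit boundary can carry when $D\ge2\chi$. It is of order $\min\{\text{volume},\,bLD\chi^2\}$, whereas exact contraction allows only $L\log_2D$.

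---

*Introduction.* The reach of a variational many-body calculation is set by the states that its ansatz can express. Projected entangled pair states (PEPS) [1] place one tensor on each lattice site. Their entanglement across a cut of length $L$ is at most $L\log_2D$, where $D$ is the bond dimension. Neural network quantum states [2] have no such restriction. They can emulate efficiently contractible tensor networks, and an extension of this emulation to approximate contraction has been sketched [3].

Liu, Du, Peng, Gray and Chan [4] proposed to regard a fixed approximate contraction, with truncation dimension $\chi$, as the definition of the amplitude. The resulting tensor network function (TNF) is variational for every $\chi$. They observed volume law behavior numerically, in chains of up to 14 sites. They also mapped feed-forward networks onto TNFs by assigning a tensor to every gate of a binary circuit. That mapping gives up the lattice: the graph follows the circuit, the number of tensors grows with its size, and truncation plays no essential part. Its real-valued version needs a memory to avoid exponentially many tensors.

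Other routes beyond the area law also enlarge the graph [5], or insert neural networks into the ansatz [6–8]. To our knowledge it has remained open how much the truncation alone can express when the network is simply a PEPS on the physical lattice.

Here we show that it can express deep neural networks, already at $\chi=1$. The number of tensors is independent of the network width, and no memory is used. This gives unconditional exponential separations between a TNF and an exactly contracted PEPS. We then prove matching upper and lower bounds on TNF entanglement, and show that the way in which the contraction is closed is essential. Detailed proofs are in the Supplemental Material (SM).

*Tensor network functions on the physical lattice.* Consider $N=RL$ spins on a lattice of $R$ rows and $L\ge2$ columns, with $n_i\in\{0,1\}$ and $s_i=1-2n_i$. Once the configuration $\mathbf n$ is fixed, row $r$ of a PEPS is a matrix product operator (MPO) $O_r$, which maps its upper legs to its lower legs.

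We use the standard compression $\mathcal C_\chi$ of a boundary matrix product state (MPS), namely the singular value decomposition (SVD) sweep in canonical form [9]. For $j=1,\dots,L-1$ in turn, it projects the current state onto its $\chi$ leading Schmidt vectors across the cut between columns $j$ and $j+1$. Ties are broken by any fixed rule that depends only on the ray of the state. Hence $\mathcal C_\chi(c\Phi)=c\,\mathcal C_\chi(\Phi)$ for every scalar $c$.

The TNF is

$$
\Phi_0=1,\qquad \Phi_r=\mathcal C_\chi(O_r\Phi_{r-1}),\qquad \Psi_{\rm TNF}(\mathbf n)=\langle{\rm cap}|\Phi_{\rm last}\rangle. \tag{1}
$$

The cap is a fixed product vector that closes the lower legs of the last row after that row has been compressed. Without truncation, it can be absorbed into the tensors, and Eq. (1) is an ordinary open-boundary PEPS. We also allow extra rows without spins below the lattice, and will say when they are used.

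*Tensor network functions evaluate one network layer per truncation.* We call a map $x\mapsto y$ on $\mathbb C^w$ a *solve layer* of width $w$ if it is defined by a linear system

$$
M(x)\,y=f(x). \tag{2}
$$

Here the entries of $M$ and $f$ are affine in $x$, and $M(x)$ is invertible for every input that occurs. A network of depth $K$ and width $w\ge N$ starts from $x_0=(s_1,\dots,s_N,0,\dots,0)$. It applies $K$ solve layers to obtain $x_1,\dots,x_K$, and returns $\Psi(\mathbf n)=\ell_0+\ell\cdot x_K$.

Each of the following is a single solve layer (SM, Sec. S-2):

- a dense layer of neurons with arbitrary real or complex weights and a rational activation of degree $g$, using $g+2$ coordinates per neuron;
- a layer of two-input Boolean gates, using two coordinates per gate, each equal to $\pm1$;
- an entire restricted Boltzmann machine with $H\ge1$ hidden units, using $O(NH)$ coordinates;
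- the determinant of a matrix whose entries are affine in $x$, using polynomially many coordinates.

**Theorem 1.** *Let $\Psi$ be computed by $K\ge1$ solve layers of width $w\ge N$. For every $\chi\ge1$ and $\epsilon>0$ there is a PEPS on the $R\times L$ lattice, followed by $\lceil K/(L-1)\rceil-1$ spinless rows, with*

$$
D\le\chi^2(w+1)^2,
$$

*such that for every configuration*

$$
\Psi_{\rm TNF}(\mathbf n)=\Psi(\mathbf n)\prod_{j=1}^{K}\frac{1}{1+\epsilon^2\|x_j(\mathbf n)\|^2}. \tag{3}
$$

*No ties occur in the truncations. If $K\le L-1$, there are no spinless rows and the PEPS has exactly $N$ tensors.*

For a Boolean circuit the norms $\|x_j\|$ do not depend on $\mathbf n$, so the two normalized states are identical. This covers all the efficient feed-forward networks treated in Ref. [4], with the amplitude written in fixed-point binary. On an $L\times L$ lattice, polynomial-size circuits of polylogarithmic depth need no spinless rows once $L$ is large.

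For a general network, choose $\epsilon$ so that $\epsilon^2\sum_j\max_{\mathbf n}\|x_j\|^2\le\delta$. The product in Eq. (3) then lies in $[1-\delta,1]$. All phases and zeros are exact, and $D$ does not depend on $\delta$. In particular, for any Hamiltonian, the infimum of the TNF energy at this $D$ and $\chi=1$ is at most the energy of the network state.

The proof rests on reading the sweep as a dynamical system. A right-canonical MPS is generated by a sequence of quantum channels $\mathcal E_j$ acting on its bond [10]. At $\chi=1$, the sweep iterates

$$
\psi_j=\text{leading eigenvector of }\mathcal E_j(\psi_{j-1}\psi_{j-1}^\dagger). \tag{4}
$$

The argument of $\mathcal E_j$ is quadratic in $\psi_{j-1}$, which supplies the copying of data that a linear contraction lacks. We choose the channel so that

$$
\mathcal E_j(\psi\psi^\dagger)=\mu(\psi)\,I-\beta\,A_j(\psi)^\dagger A_j(\psi),\qquad\beta>0, \tag{5}
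$$

where $A_j(\psi)z=0$ is Eq. (2) in homogeneous coordinates. The leading eigenvector is then the output of the layer.

Such a channel exists because a large depolarizing component restores complete positivity without changing eigenvectors. This is the structural physical approximation of Ref. [11]. Storing a computation in the null vector of a sum of squares follows the Feynman–Kitaev construction [12].

*Expressivity of tensor network functions at $\chi=1$.* Theorem 1 gives separations that need no complexity assumption (SM, Sec. S-2 B).

First, take the graph state of a bounded-degree expander whose vertices are the sites of an $L\times L$ lattice. Its entanglement is $\Omega(|A|)$ for *every* set $A$ of at most half the spins. For large $L$ it is exactly a TNF with $N$ tensors, $\chi=1$ and $D=O(N^2)$. An exactly contracted PEPS needs $D=2^{\Omega(L)}$ to reach any fixed positive fidelity with it.

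Second, the theorem applies to a single row, where the underlying network is an MPS. The area-weighted colored Motzkin chain is a nearest-neighbor Hamiltonian whose ground state has extensive entanglement [13]. An exact MPS for it therefore needs $D=2^{\Omega(N)}$. The same state is exactly a TNF with $N$ tensors, $\chi=1$ and $D=\mathrm{poly}(N)$. Earlier exact descriptions of colored Motzkin states use a two-dimensional tensor network [14] or a neural network [15].

*Tensor network functions and the optimal volume law.* We next ask how much entanglement is possible at given $D$ and $\chi$. The answer depends on precision, because a single real number can hold many bits [16].

Let $A$ be the top $h$ rows, and let $S(A)$ be their entanglement entropy in bits. We say that a TNF has a *$b$-bit boundary*, with $b\ge1$, if $\Phi_h$ is always a scalar multiple of an MPS of bond dimension $\chi$ whose entries have real and imaginary parts in a fixed set of $2^b$ numbers. This includes any implementation that rounds the boundary tensors to $b$ bits and stores the overall scale separately.

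**Theorem 2.** *(a) Every TNF of the form (1) with a $b$-bit boundary satisfies*

$$
S(A)\le\min\{hL,\;2bLD\chi^2\}. \tag{6}
$$

*(b) Let $D\ge2\chi$, and let $L$ be a multiple of 3. There is a PEPS on the $(2h+2)\times L$ lattice, without a cap or spinless sites, whose TNF has a $b$-bit boundary and*

$$
S(A)=\min\{hL,\;\tfrac13\,bL\chi^2(D-\chi)\}. \tag{7}
$$

Since $D-\chi\ge D/2$, Eqs. (6) and (7) differ by at most a factor of 12. Truncation thus raises the entanglement capacity per unit length from $\log_2D$ to $\Theta(bD\chi^2)$.

At $D=2$, $\chi=1$ and $b=3h$, every spin of $A$ is maximally entangled with the rest of the lattice. The same holds with $b=1$, $\chi=1$ and $D=3h+1$. If instead $b$, $D$ and $\chi$ are all fixed, a volume law can last only to a depth $h=O(bD\chi^2)$.

The upper bound is a counting argument, of a kind also used for neural states [17]. That a nonlinear decoder can produce a large Schmidt rank from a small latent space is shown in Ref. [18]. Theorem 2(b) obtains this effect from the SVD, used as a winner-take-all gate [19]. The gate is discontinuous, so the entanglement bound for analytic nonlinearities in Ref. [20] does not apply.

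*Tensor network functions and the closing of the contraction.* The ground-state calculations of Ref. [4] compress from the top and from the bottom, and join the two boundaries in the middle. The next statement explains why we use Eq. (1) instead.

**Proposition 3.** *(a) If two independently compressed boundaries are joined, the entanglement across the joining cut is at most $L\log_2D$, for every $\chi$.*

*(b) Suppose that $L$ is even and that a row of spins is contracted, without compression, between boundaries of bond dimension at most $\chi$ that do not depend on those spins. Let $\Theta$ have Bell pairs between sites $j$ and $L+1-j$ of that row, and all other spins up. The fidelity of the TNF with $\Theta$ is at most $D\chi^2\,2^{-L/2}$.*

*Proof.* In (a), the amplitude is a bilinear pairing of two vectors in a space of dimension at most $D^L$. Each vector depends only on the spins on its own side, so the Schmidt rank is at most $D^L$.

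In (b), project the other spins of the normalized TNF onto the up state. The result is an MPS of norm at most one and bond dimension at most $D\chi^2$. Its squared overlap with a state having $2^{L/2}$ equal Schmidt values is at most $D\chi^2\,2^{-L/2}$. ∎

The state $\Theta$ has a circuit of logarithmic depth. Hence neither two-sided contraction nor one-sided contraction without a cap can give Theorem 1 on the physical lattice with polynomial $D$ and $\chi$. One additional compression, applied to the last row, removes the obstruction.

*Conclusions.* The SVD in a standard boundary contraction suffices to represent deep neural network states with one tensor per spin, and the entanglement it can create is fixed up to a constant by Theorem 2.

These are statements about expressivity. Theorem 1 uses a large $D$ and discards most of the weight at each truncation, and we have not shown that optimization finds such tensors. Theorem 2 concerns the storage of the boundary and is not an analysis of accumulated rounding error. Whether the kicked Ising results of Ref. [4] persist at large sizes remains open. Proposition 3 suggests a direct numerical comparison between two-sided and capped one-sided contraction in ground-state calculations.

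---

# Supplemental Material

## S-1. Construction of the tensor network function in Theorem 1

Set $m=w+1$, and let $e_0,\dots,e_w$ be the standard basis of $\mathbb C^m$. We encode the layer values as $v_j=(1,\epsilon x_j)$. Sections A–C treat $\chi=1$.

### A. The SVD sweep as an iteration of channels

For $j=1,\dots,L-1$, let $\mathcal E_j(\rho)=\sum_\alpha F^{(j)}_\alpha\rho F^{(j)\dagger}_\alpha$ be a channel on $\mathbb C^m$, so that $\sum_\alpha F_\alpha^{(j)\dagger}F_\alpha^{(j)}=I$. Define

$$
Wv=\sum_{\alpha_1,\dots,\alpha_{L-1}}|\alpha_1\cdots\alpha_{L-1}\rangle\otimes F^{(L-1)}_{\alpha_{L-1}}\cdots F^{(1)}_{\alpha_1}v. \tag{S1}
$$

This is an MPO of bond dimension $m$. Its input is the upper leg of column 1. Its lower legs carry $\alpha_1,\dots,\alpha_{L-1}$ and, in column $L$, a vector in $\mathbb C^m$.

**Lemma S1.** *Let $\psi_0=v/\|v\|$. Suppose that for each $j$ the largest eigenvalue of $\mathcal E_j(\psi_{j-1}\psi_{j-1}^\dagger)$ is simple, with unit eigenvector $\psi_j$. With $P_j=\psi_j\psi_j^\dagger$,*

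$$
\mathcal C_1(Wv)=\sum_{\alpha_1,\dots,\alpha_{L-1}}|\alpha_1\cdots\alpha_{L-1}\rangle\otimes P_{L-1}F^{(L-1)}_{\alpha_{L-1}}\cdots P_1F^{(1)}_{\alpha_1}v. \tag{S2}
$$

*Proof.* Let $V_{L-1}=I$ and $V_{j-1}u=\sum_\alpha|\alpha\rangle\otimes V_jF^{(j)}_\alpha u$. Each $V_j$ is an isometry from $\mathbb C^m$ to legs $j+1,\dots,L$, because the channels preserve the trace. Also $V_0=W$.

Suppose that after the first $j-1$ truncations the state is

$$
\Xi\otimes V_{j-1}\psi_{j-1}=\Xi\otimes\sum_\alpha|\alpha\rangle\otimes V_jF^{(j)}_\alpha\psi_{j-1},
$$

where $\Xi\ne0$ is a vector on legs $1,\dots,j-1$. This holds for $j=1$ with $\Xi=\|v\|$. The reduced density matrix on legs $j+1,\dots,L$ is

$$
\|\Xi\|^2\,V_j\,\mathcal E_j(\psi_{j-1}\psi_{j-1}^\dagger)\,V_j^\dagger.
$$

The leading right Schmidt vector is therefore $V_j\psi_j$. Projecting onto it gives the nonzero state

$$
\Xi\otimes\Big[\sum_\alpha(\psi_j^\dagger F^{(j)}_\alpha\psi_{j-1})\,|\alpha\rangle\Big]\otimes V_j\psi_j.
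$$

This has the assumed form with $j+1$ in place of $j$. Induction gives Eq. (S2). ∎

### B. A channel for each solve layer

**Lemma S2.** *Let $A(v)=\sum_av_aA_a$ be a matrix with $m$ columns that depends linearly on $v\in\mathbb C^m$. There are $\beta,\kappa>0$ and a channel $\mathcal E$ with $m^2$ Kraus operators, one of which is $F_0=\sqrt\kappa\,e_0e_0^\dagger$, such that*

$$
\mathcal E(\psi\psi^\dagger)=\mu(\psi)I-\beta A(\psi)^\dagger A(\psi)
$$

*for every unit vector $\psi$, with $\mu(\psi)$ real.*

*Proof.* Define the linear maps

$$
\Lambda(\rho)=\sum_{a,c}\rho_{ca}A_a^\dagger A_c,\qquad\Lambda_0(\rho)=\Lambda(\rho)-\frac{\operatorname{Tr}\Lambda(\rho)}{m}I.
$$

Both preserve Hermiticity, and $\Lambda(\psi\psi^\dagger)=A(\psi)^\dagger A(\psi)$. Thus the Choi matrix $J_0=\sum_{a,c}e_ae_c^\dagger\otimes\Lambda_0(e_ae_c^\dagger)$ is Hermitian. Set

$$
\mathcal E(\rho)=\frac{\operatorname{Tr}\rho}{m}I-\beta\Lambda_0(\rho),\qquad\beta=\frac1{2m(1+\|J_0\|)}. \tag{S3}
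$$

This map preserves the trace and has the required action on $\psi\psi^\dagger$. Its Choi matrix satisfies $J=I/m-\beta J_0\ge I/(2m)$.

By Choi's theorem [21], any decomposition of $J$ into positive rank-one terms gives a Kraus representation, with one operator for each term. Let

$$
u=e_0\otimes e_0,\qquad\kappa=(u^\dagger J^{-1}u)^{-1},\qquad z=\sqrt\kappa\,J^{-1/2}u.
$$

Then $\|z\|=1$, so

$$
J-\kappa uu^\dagger=J^{1/2}(I-zz^\dagger)J^{1/2}
$$

is positive semidefinite of rank $m^2-1$. Its spectral decomposition supplies $m^2-1$ Kraus operators. The remaining term $\kappa uu^\dagger$ supplies $F_0$. ∎

For the $j$th solve layer and $v=(1,\epsilon x)$, take the $w\times m$ matrix

$$
A_j(v)=\big[\,-\epsilon f_j(x)\;\big|\;M_j(x)\,\big]. \tag{S4}
$$

This extends to a linear function of $v$: an affine entry $c_0+\sum_ic_ix_i$ is read as $c_0v_{(0)}+\sum_ic_iv_{(i)}/\epsilon$, where $v_{(i)}$ are the components of $v$.

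Since $M_j(x_{j-1})$ is invertible, the kernel of $A_j(v_{j-1})$ is exactly the line spanned by $v_j$. With the channel of Lemma S2, the hypothesis of Lemma S1 therefore holds with $\psi_j=v_j/\|v_j\|$. Both $v_{j-1}$ and $v_j$ have zeroth component one, so

$$
P_jF_0^{(j)}v_{j-1}=\sqrt{\kappa_j}\,P_je_0=\frac{\sqrt{\kappa_j}}{1+\epsilon^2\|x_j\|^2}\,v_j. \tag{S5}
$$

### C. Assembly of the PEPS

*Collecting the spins.* The map

$$
\big((a,u),(a',u')\big)\mapsto(aa',\,a'u,\,au')
$$

is bilinear and sends $(1,u),(1,u')$ to $(1,u,u')$. A tensor can therefore concatenate lists that are stored in this form. Let each site contribute $(1,\epsilon s_i)$. Concatenate these vectors leftward along each row, and then downward along column 1. Give all other vertical legs dimension one.

Every bond has dimension at most $N+1\le m$. Each boundary state has only one nontrivial leg, so compression leaves it unchanged. After reordering and padding with zeros, the collecting operator of row $R$ outputs $v_0$ in column 1.

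*Evaluating the layers.* Split the $K$ channels into $q=\lceil K/(L-1)\rceil$ consecutive groups of $L-1$. Complete the last group with identity channels, which have the single Kraus operator $F_0=I$ and leave $\psi$ unchanged. Let $W_1,\dots,W_q$ be the corresponding operators (S1).

Define row $R$ of the PEPS as its collecting operator followed by $W_1$. For $t=2,\dots,q$, define row $R+t-1$ as $W_tT$. Here $T$ contracts legs $1,\dots,L-1$ with $\langle0|$ and moves leg $L$ to column 1. It is an MPO of bond dimension $m$.

Each of these rows is a product of two MPOs of bond dimension at most $m$. Its horizontal bonds thus have dimension at most $m^2$. The same bound holds for its vertical legs, by Lemma S2.

*Closing the contraction.* The cap is $\langle0|$ on legs $1,\dots,L-1$. On leg $L$ it is the linear functional

$$
\Big(\prod_{j=1}^K\kappa_j^{-1/2}\Big)(\ell_0,\;\ell/\epsilon).
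$$

Both $T$ and the cap select the term $\alpha_1=\dots=\alpha_{L-1}=0$ in Eq. (S2). Apply Eq. (S5) once for each layer, and use the homogeneity of $\mathcal C_1$ between rows. The vector that reaches the last leg is

$$
v_K\prod_{j=1}^K\frac{\sqrt{\kappa_j}}{1+\epsilon^2\|x_j\|^2}.
$$

The cap turns this into Eq. (3), which proves Theorem 1 for $\chi=1$.

### D. General $\chi$

Let $\Omega=\bigotimes_{j=1}^{L-1}\sum_{c=0}^{\chi-1}|c\rangle_j|c\rangle_{j+1}$ be a chain of maximally entangled pairs on additional lower legs. Replace each $W_tv$ by $W_tv\otimes\Omega$. This multiplies the horizontal dimensions by $\chi$ and the vertical dimensions by at most $\chi^2$.

Across each cut, every Schmidt value is now repeated $\chi$ times. The largest value was simple, so the $\chi$ retained values are precisely its copies. Applying this to each cut in turn gives

$$
\mathcal C_\chi(W_tv\otimes\Omega)=\mathcal C_1(W_tv)\otimes\Omega.
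$$

Let $T$ and the cap contract the additional legs with $\langle0\cdots0|$, whose overlap with $\Omega$ is one. The amplitude is unchanged and $D\le\chi^2m^2$. This completes the proof of Theorem 1. ∎

### E. Additional discussion

*Size of the gaps.* The nonzero eigenvalues of $A_j^\dagger A_j$ are those of $A_jA_j^\dagger\ge M_jM_j^\dagger$. The gap below the leading eigenvalue of the unit-trace matrix in Eq. (4) is therefore at least

$$
\frac{\beta}{\|v_{j-1}\|^2\,\|M_j^{-1}\|^2}.
$$

For the Boolean layers below, with $\epsilon=1$, all coefficients are bounded and $M_j^{-1}=2I-M_j$. Together with Eq. (S3), this gives a gap of at least $1/\mathrm{poly}(w)$, independently of the depth.

*Other compression rules.* One can confine each $W_t$ to the first two columns, using one row per layer. Each boundary then has a single nontrivial cut, and $\mathcal C_\chi$ returns its unique best rank-$\chi$ approximation. With $K-1$ spinless rows, Theorem 1 therefore also holds when compression is defined by a globally optimal variational fit.

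*Larger local dimension.* For local dimension $d$, let each site contribute a string of $\lceil\log_2d\rceil$ signs. The proof is unchanged, provided that $w\ge N\lceil\log_2d\rceil$.

## S-2. Network states built from solve layers

### A. Elementary layers

In each case, unused coordinates are set to zero.

*Neurons.* Let the preactivation $z$ be affine in $x$. Let the activation be $p(z)/r(z)$, with $p=\sum_{i=0}^gp_iz^i$ and $r=\sum_{i=0}^gr_iz^i$. Consider the $g+2$ equations

$$
u_{i+1}-zu_i=0\quad(0\le i<g),\qquad\sum_ir_iu_i=1,\qquad y-\sum_ip_iu_i=0.
$$

Their coefficients are affine in $x$. If $r(z)\ne0$, they have the unique solution $u_i=z^i/r(z)$, $y=p(z)/r(z)$.

*Boolean gates.* Any gate on $s,s'\in\{\pm1\}$ can be written as $c_0+c_1s+(c_2+c_3s)s'$. It is evaluated by

$$
y'=s',\qquad y-(c_2+c_3s)\,y'=c_0+c_1s.
$$

The system is unitriangular, and both unknowns equal $\pm1$. Hence $\|x_j\|$ is independent of the configuration. A circuit with $G$ gates can be arranged in layers of at most $G+N$ gates by carrying values forward, without increasing its depth. This gives $w\le2(G+N)$. A fixed-point amplitude is an affine function of the output bits.

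*Branching programs.* An algebraic branching program is a directed acyclic graph with edge labels $\lambda_{ac}(x)$ that are affine in $x$. Its value is the sum, over all paths from source to sink, of the products of the labels. It is computed by the unitriangular system

$$
y_{\rm source}=1,\qquad y_c=\sum_a\lambda_{ac}(x)\,y_a.
$$

Determinants have such programs of polynomial size [22]. A restricted Boltzmann machine has amplitude

$$
\prod_ie^{a_is_i}\prod_{k=1}^H\Big(e^{c_k}\prod_ie^{\theta_{ki}s_i}+e^{-c_k}\prod_ie^{-\theta_{ki}s_i}\Big).
$$

Each factor $e^{\theta s}=\cosh\theta+s\sinh\theta$ is affine in $s$. One path, followed in series by $H$ pairs of parallel paths, gives a program with $O(NH)$ nodes.

### B. Separations from exact contraction

*Expander graph states.* There are constants $\Delta$ and $c>0$, and graphs of maximum degree $\Delta$ on $N$ vertices, in which at least $c|A|$ edges leave every set $A$ with $|A|\le N/2$ [23]. The graph state has amplitude $\prod_{(i,j)}(-1)^{n_in_j}$, where the product runs over edges. This is computed by a circuit with $O(N)$ gates and depth $O(\log N)$. For large $L$, Theorem 1 gives an exact TNF with $D=O(N^2)$ and no spinless rows.

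Across any cut, a graph state has $2^{r(A)}$ equal Schmidt values, where $r(A)$ is the binary rank of the adjacency matrix between $A$ and its complement [24]. To bound this rank, pick a crossing edge and delete all crossing edges that touch a neighbor of either endpoint. Each such step deletes at most $2\Delta^2$ edges. Repeating it produces an identity submatrix of size at least $c|A|/(2\Delta^2)$. Thus $S(A)=r(A)=\Omega(|A|)$.

Now let $A$ be the top $\lfloor L/2\rfloor$ rows. A PEPS has Schmidt rank at most $D^L$ across this cut, so its fidelity with the graph state is at most $D^L2^{-r(A)}$. Since $r(A)=\Omega(L^2)$, a fixed positive fidelity requires $D=2^{\Omega(L)}$.

*Colored Motzkin chain.* A configuration is a sequence of steps $\delta_i\in\{-1,0,1\}$, in which the nonzero steps carry a color. It is valid if its heights $h_i=\sum_{k\le i}\delta_k$ are nonnegative, $h_N=0$, and matching up and down steps have the same color. The unique ground state of the chain in Ref. [13] has amplitude $t^{\sum_ih_i}$ on valid configurations and zero elsewhere. For at least two colors and $t>1$, its half-chain entropy is $\Omega(N)$ [13].

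All heights can be computed in parallel. An up step $i$ matches a down step $j>i$ exactly when $h_{i-1}=h_j$ and $h_k>h_j$ for $i\le k<j$. Validity is therefore decided by a circuit of polynomial size and polylogarithmic depth. For large $N$, Theorem 1 with $R=1$ and $L=N$ represents its indicator exactly.

Finally, multiply the tensor at site $i$ by $t^{(N-i+1)\delta_i}$. By the homogeneity of $\mathcal C_1$, this multiplies the amplitude by $t^{\sum_ih_i}$, as required.

## S-3. Entanglement of tensor network functions

### A. Upper bound

Let $B$ be the complement of $A$. Equation (1) gives

$$
\Psi_{\rm TNF}(\mathbf n_A,\mathbf n_B)=\mathcal G\big(\Phi_h(\mathbf n_A),\mathbf n_B\big),
$$

where $\mathcal G$ is homogeneous of degree one in its first argument.

The boundary MPS has at most $LD\chi^2$ complex entries. Up to a scalar, it therefore takes at most $2^{2bLD\chi^2}$ values. Every row of the matrix $\Psi_{\rm TNF}(\mathbf n_A,\mathbf n_B)$ is a multiple of one of that many vectors, which bounds the Schmidt rank. Together with $S(A)\le|A|=hL$, this proves Theorem 2(a).

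### B. A construction that attains the bound

Divide the lattice into strips of three columns, joined by bonds of dimension one. The boundary is a product over strips and remains so under compression. It suffices to describe one strip.

*Counters.* In rows $1,\dots,2h$, give the three lower legs the basis $|a,i,c\rangle$, with $0\le a,c<\chi$ and $0\le i\le D-\chi$. There are $Q=\chi^2(D-\chi)$ basis vectors $|\tau\rangle$ with $i\ge1$. The boundary will have the form

$$
|0,0,0\rangle+\sum_\tau z_\tau|\tau\rangle,\qquad z_\tau\in\mathbb Z. \tag{S6}
$$

Its Schmidt ranks are at most $\chi$, because the two outer legs have dimension $\chi$. Compression therefore leaves it unchanged.

Let $k=\min\{3h,bQ\}$. Select $k$ sites in the top $h$ rows of the strip, and give them distinct labels $(\tau,p)$ with $0\le p<b$. Also select their mirror images in rows $h+1,\dots,2h$, with the same labels.

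Start from $|0,0,0\rangle$, which is absorbed into the first row, and let each row apply

$$
I\pm\sum_{\text{selected sites in the row}}2^p\,n_{\rm site}\,|\tau\rangle\langle0,0,0|. \tag{S7}
$$

The sign is positive in the first $h$ rows and negative in the next $h$.

The operator (S7) is a sum of at most four product operators, each of which depends on at most one spin. For $\chi\ge2$, it is thus a PEPS row of bond dimension at most $4\le D$. For $\chi=1$, the outer legs are trivial. The outer tensors then pass $(1,n_{\rm site})$ to the middle tensor through bonds of dimension $2\le D$.

After row $h$, each $z_\tau$ lies in $\{0,\dots,2^b-1\}$. Writing (S6) as an MPS with identity matrices on the outer sites shows that the boundary is $b$-bit. After row $2h$, each $z_\tau$ is the difference of two binary numbers. Hence $z=0$ exactly when every selected spin agrees with its mirror image.

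*Testing for zero.* Row $2h+1$ applies

$$
\Big(\tfrac12|0,0,0\rangle+\sum_{a=1}^{\chi-1}|a,a,0\rangle\Big)\langle0,0,0|\;+\;X\otimes Y\otimes I, \tag{S8}
$$

where $X|a\rangle=|a+\chi\rangle$, $Y|0\rangle=0$, and $Y|i\rangle=|i+\chi-1\rangle$ for $i\ge1$. This is a sum of $\chi+1\le D$ product operators. Its lower legs have dimensions $2\chi$, $D$ and $\chi$, all at most $D$.

Across the first cut of the strip, the resulting state is block diagonal. One block is $\mathrm{diag}(\tfrac12,1,\dots,1)$, of size $\chi$. The other is the integer matrix $Z_{a,(i,c)}=z_{(a,i,c)}$. There are two cases.

- If $z=0$, the rank is $\chi$ and nothing is discarded. The coefficient of $|0,0,0\rangle$ is $1/2$.
- If $z\ne0$, then $\|Z\|\ge1$, so at least $\chi$ singular values are at least one. The singular value $1/2$ is discarded however ties are broken. The coefficient of $|0,0,0\rangle$ becomes zero.

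The second cut has rank at most $\chi$ and is not truncated. The last row contracts the three legs with $\langle0,0,0|$.

*The resulting state.* The amplitude of each strip is $1/2$ if all its selected pairs agree, and zero otherwise. It does not depend on the unselected spins. The normalized TNF therefore consists of $kL/3$ Bell pairs between $A$ and $B$, with all remaining spins in a product state. Hence

$$
S(A)=\frac{kL}{3}=\min\{hL,\;\tfrac13\,bL\chi^2(D-\chi)\},
$$

which proves Theorem 2(b). ∎
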